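\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\keywords{asymptotic expansions, Anger--Weber function, resurgence, Kapteyn series, error bounds.}
\subjclass[2020]{41A60, 30E15, 33C10, 34M40}

\begin{document}

\title[Resurgence of the Anger--Weber function for complex ratios]{Resurgence of the Anger--Weber function\\ for an arbitrary complex ratio of argument to order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes obtained exact remainders for the large order expansion of the Anger--Weber function $\A_{-\nu}(\nu x)$ when $x\ge1$ or $x<0$. We derive such resurgence formulas for every complex $x\neq0,1$. The expansion has two Stokes lines when $x$ is outside Kapteyn's eye-shaped domain, and infinitely many when $x$ is inside. We prove an explicit error bound which is valid on the Stokes lines and has the optimal order for every $x$. We also show that the largest ratio of the $N$th remainder to the first neglected term is $\frac12\sqrt{\pi N}+\OO(1)$, uniformly for $x$ away from $[-1,0]$, and that no part of this segment can be admitted. Finally, we give realistic error bounds in the case $0<x<1$, which Nemes left open.
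\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This paper is concerned with the Anger--Weber function
\begin{equation}\label{def}
\A_{-\nu}(z)=\frac1\pi\int_0^{+\infty}e^{\nu t-z\sinh t}dt,\qquad |\arg z|<\frac\pi2,
\end{equation}
which is entire in $\nu$ and is continued analytically to all values of $\arg z$. When $z=\nu x$ and $\nu$ is large, the endpoint $t=0$ contributes the divergent series $\sum T_n(\nu,x)$, where
\begin{equation}\label{Tn}
T_n(\nu,x)=-\frac{(2n)!\,a_n(-x)}{\pi\nu^{2n+1}},\qquad
a_n(-x)=-\frac1{(2n)!}\left[\frac{d^{2n}}{dt^{2n}}\left(\frac{t}{x\sinh t-t}\right)^{2n+1}\right]_{t=0}.
\end{equation}
For $x>1$, error bounds go back to Meijer \cite{Meijer}, and a formal theory of the late terms is due to Dingle \cite{Dingle}. Using the method of Howls \cite{Howls}, Nemes \cite[Theorem 1.1]{NI} expressed the remainder for $x>1$ as an integral of a Hankel function. He deduced that it is at most $\sqrt{\frac e2(N+\frac32)}\,|T_N|$ for $|\arg\nu|\le\frac\pi2$ and $N\geq1$. He also treated $x=1$, where the expansion has a different form, and $x<0$ \cite{NII}; see \cite{Thesis} for the general method. That method does not apply when $0<x<1$, and realistic error bounds in this range are posed as a problem in \cite[Section 6]{NI}. For $-1<x<0$, the paper \cite{NII} has neither a bound near the Stokes lines nor one in terms of the first neglected term. The uniform expansions of Dunster \cite{Dunster} allow complex $x$, but require the order to be real. Our aim is to obtain exact remainders and sharp bounds when both $\nu$ and $x$ are complex.

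Throughout, $x\ne0,1$, $-\pi<\arg x\le\pi$, and the argument of a product is the sum of the arguments of its factors. Put
\[
\xi=\log\big(1+\sqrt{1-x^2}\big)-\log x-\sqrt{1-x^2},\qquad \sigma=\mp i\xi\quad\text{for }\pm\Im x>0,
\]
with principal branches; for real $x$ we take the limits from above. Kapteyn's domain is $\K=\{0\}\cup\{0<|x|<1:\Re\xi>0\}$, and we write $\Omega=\mathbb C\setminus\overline\K$. We use the following standard facts (see \cite[Chapter 11, \S10]{Olver} and \cite[\S10.20(ii)]{NIST}). The boundary $\partial\K$ is a Jordan curve made up of two conjugate arcs from $-1$ to $1$. The function $\xi$ maps the upper half of $\K$ conformally onto $\Re\xi>0$, $-\pi<\Im\xi<0$. The function $\sigma$ maps $\Omega$ conformally onto $\mathbb C\setminus[-\pi,0]$, and takes the upper and lower arcs to the upper and lower sides of the slit. Moreover, $\sigma\sim x$ as $x\to\infty$, $\xi\sim\frac13(1-x^2)^{3/2}$ as $x\to1$, and $\xi(x)=\xi(-x)\mp\pi i$ for $\pm\Im x>0$. For $x\notin\K$, we let $\omega=\arg\sigma\in[-\pi,\pi]$ have the sign of $\arg x$.

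The first theorem deals with the complement of $\K$.

\begin{theorem}\label{thm1}
Let $x\notin\K$, $x\neq1$, and $N\ge0$. For $|\arg\nu+\omega|\le\frac\pi2$, define $R_N(\nu,x)$ by
\[
\A_{-\nu}(\nu x)=\sum_{n=0}^{N-1}T_n(\nu,x)+R_N(\nu,x).
\]
Then, in the interior of this sector,
\begin{equation}\label{Rout}
R_N(\nu,x)=\frac{(-1)^N}{\pi\nu^{2N+1}}\int_0^{\infty e^{-i\omega}}\frac{t^{2N}}{1+(t/\nu)^2}\,iH^{(1)}_{it}(itx)\,dt .
\end{equation}
Moreover, $(2n)!\,a_n(-x)=(-1)^{n+1}\int_0^{\infty e^{-i\omega}}t^{2n}iH^{(1)}_{it}(itx)\,dt$ for $n\ge0$.
\end{theorem}

For $x=\sec\beta>1$ we have $\sigma=\tan\beta-\beta$ and $\omega=0$, and we recover \cite[Theorem 1.1]{NI}.

To state the result inside $\K$, recall that the Anger function satisfies $\mathbf J_{-\nu}(z)=\mathbf J_\nu(-z)$ and $\sin(\pi\nu)\A_{-\nu}(z)=J_{-\nu}(z)-\mathbf J_{-\nu}(z)$ \cite[\S11.10]{NIST}. Hence, for every integer $m$,
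\begin{equation}\label{conn}
\A_{-\nu}(z)+\A_\nu\big(ze^{-(2m+1)\pi i}\big)=\CC_m(\nu,z):=\frac{J_{-\nu}(z)-e^{-(2m+1)\pi i\nu}J_\nu(z)}{\sin(\pi\nu)} .
\end{equation}
Here $\CC_0=iH_\nu^{(1)}$, $\CC_{-1}=-iH^{(2)}_\nu$ and $\CC_m-\CC_{m-1}=2ie^{-2\pi im\nu}J_\nu$. For $x\in\K$ and $k\in\mathbb Z$, put $\xi_k=\xi+2\pi ik$ and $\vartheta_k=\arg\xi_k\in(-\frac\pi2,\frac\pi2)$. The sectors
\[
S_m=\{\nu\neq0:-\vartheta_{m+1}\le\arg\nu\le-\vartheta_m\},\qquad m\in\mathbb Z,
\]
tile the half-plane $\Re\nu>0$.

\begin{theorem}\label{thm2}
Let $x\in\K$, $x\ne0$, and $N\ge1$. For $\nu\in S_m$, define $R_N(\nu,x)$ by
\begin{equation}\label{defin}
\A_{-\nu}(\nu x)=\CC_m(\nu,\nu x)+\sum_{n=0}^{N-1}T_n(\nu,x)+R_N(\nu,x).
\end{equation}
Then, in the interior of each $S_m$,
\begin{equation}\label{Rin}
R_N(\nu,x)=-\frac2{\pi\nu^{2N+1}}\sum_{k\in\mathbb Z}\int_0^{\infty e^{-i\vartheta_k}}\frac{t^{2N}e^{-2\pi ikt}}{1-(t/\nu)^2}J_t(tx)\,dt .
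\end{equation}
Moreover, for all $\nu\notin\mathbb Z$,
\begin{equation}\label{Kap}
\A_{-\nu}(\nu x)=\frac{J_{-\nu}(\nu x)}{\sin(\pi\nu)}+\sum_{n=0}^{N-1}T_n(\nu,x)-\frac2{\pi\nu^{2N+1}}\sum_{l=1}^\infty\frac{l^{2N}J_l(lx)}{1-(l/\nu)^2}.
\end{equation}
\end{theorem}

Kapteyn series such as the one in \eqref{Kap} are classical and were studied by Meissel \cite[\S\S17.3, 17.31]{Watson}. It is \eqref{Rin} that displays the Stokes lines and leads to sharp bounds.

We call $\nu$ \emph{admissible} if it lies in one of the closed sectors of Theorem \ref{thm1} or Theorem \ref{thm2}. On the ray $S_{m-1}\cap S_m$ the remainder has two values, and our bounds apply to both. All other values of $\arg\nu$ are reached through \eqref{conn} and \eqref{Kap}. From now on,
\[
q=2N+\tfrac12 .
\]

\begin{theorem}\label{thm3}
Let $x\in\mathbb C\setminus\{0,1\}$ and $N\ge1$. For every admissible $\nu$,
\begin{equation}\label{bound}
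|R_N(\nu,x)|\le\frac{(2N)!}{|\nu|^{2N+1}}\min\left\{\frac1{|1-x^2|^{1/4}},\,2\Big(\frac N{|\xi|}\Big)^{1/6}\right\}\times
\begin{cases}2|\xi|^{-q}&\text{if }x\notin\K,\\[2pt] \sum_{k\in\mathbb Z}|\xi_k|^{-q}&\text{if }x\in\K.\end{cases}
\end{equation}
For each fixed $x$, the supremum over $\nu$ of the ratio of the left side to the right side stays bounded away from zero as $N\to\infty$.
\end{theorem}

The next theorem compares the remainder with the first neglected term. It involves Dingle's terminant
\[
\Pi_q(w)=\frac1{\Gamma(q)}\int_0^{+\infty}\frac{s^{q-1}e^{-s}}{1+(s/w)^2}ds,
\]
whose value for imaginary $w$ is understood as the limit from within the sector in use. Let $X_\delta$ be the set of all $x\ne1$ at distance at least $\delta>0$ from $[-1,0]$. The constant in $\OO_\delta$ depends on $\delta$ only.

\begin{theorem}\label{thm4}
\textup{(i)} For $x\in X_\delta$, $N\geq1$ and all admissible $\nu$,
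\begin{equation}\label{ratio}
\frac{R_N(\nu,x)}{T_N(\nu,x)}=\Pi_q(\nu\sigma)+\OO_\delta\big(N^{-1/2}\big),\qquad
\sup_\nu\left|\frac{R_N(\nu,x)}{T_N(\nu,x)}\right|=\frac{\sqrt{\pi N}}2+\OO_\delta(1).
\end{equation}
\textup{(ii)} The function $a_N(-x)$ has exactly $N$ zeros. They are simple and lie in $(-1,0]$. Every open subinterval of $(-1,0)$ contains, for each sufficiently large $N$, a point $x$ at which $T_N$ vanishes identically in $\nu$ while $R_N$ does not.
\end{theorem}

No relation between $N$ and $\nu$ is assumed in (i), and the estimates remain uniform as $x\to1$ and as $x\to\infty$.

For $0<x<1$ and $\nu>0$, the first term on the right of \eqref{defin} dominates. The last theorem expands this term as well. We write
\[
\kappa(p)=\sqrt{e(p+1)}+\sqrt{2\pi p},\qquad E(\nu)=\Gamma(\nu+1)(e/\nu)^\nu e^{\nu\xi},\qquad E(0)=1 .
\]

\begin{theorem}\label{thm5}
Let $0<x<1$ and $c_j=\sum_{l\ge0}l^jJ_l(lx)/E(l)$, with $0^0=1$. For $\nu>0$, $M\ge2$ and $N\ge1$,
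\[
\A_{-\nu}(\nu x)=\frac{E(\nu)}{\pi\nu}\Bigg(\sum_{j=0}^{M-1}\frac{c_j}{\nu^j}+Q_M(\nu,x)\Bigg)+\sum_{n=0}^{N-1}T_n(\nu,x)+R_N(\nu,x),
\]
where $R_N$ is the remainder belonging to $S_0$, so that it satisfies \eqref{bound}, and
\begin{equation}\label{Qb}
|Q_M(\nu,x)|\le\frac{\kappa(M)\Gamma(M)}{2\pi(1-x^2)^{1/4}\nu^M}\sum_{k\in\mathbb Z}|2\xi+2\pi ik|^{-M}.
\end{equation}
As $M\to\infty$, this bound is asymptotic to $\kappa(M)$ times the first neglected term $c_M\nu^{-M}$.
\end{theorem}

The proofs use no steepest descent paths. Inside $\K$ we apply Poisson summation to \eqref{Kap}. We then carry the resulting estimates into $\Omega$ by the maximum principle in $x$, keeping $\nu\sigma$ fixed. Section \ref{s2} establishes Theorems \ref{thm1} and \ref{thm2}, and Section \ref{s3} proves \eqref{bound} and Theorem \ref{thm5}. Section \ref{s4} treats the late coefficients and their zeros. Theorem \ref{thm4} and the optimality of \eqref{bound} are completed in Section \ref{s5}, and Section \ref{s6} contains some closing remarks.

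\section{Proofs of the resurgence formulas}\label{s2}

We need a version of Kapteyn's inequality for complex order. Its proof is given in Appendix \ref{app}.

\begin{lemma}\label{lemJ}
For $x\in\K\setminus\{0\}$, $\Re t\ge0$ and $t\ne0$,
\begin{gather}
\big|e^{t\xi}J_t(tx)\big|\le\min\left\{\frac{(18/7)^{1/4}}{|2\pi t|^{1/2}|1-x^2|^{1/4}},\ \frac5{6|t|^{1/3}}\right\},\label{Ja}\\
J_t(tx)=\frac{e^{-t\xi}}{(2\pi t)^{1/2}(1-x^2)^{1/4}}\left(1+\OO\Big(\frac1{|t|\,|1-x^2|^{3/2}}\Big)\right),\label{Jb}
\end{gather}
where the implied constant is absolute.
\end{lemma}

The second lemma converts a series into a sum of integrals along rays.

\begin{lemma}\label{lemS}
Let $p>0$ and $\Re\eta>0$. Suppose that $\phi$ is analytic for $\Re t>0$ and satisfies $|\phi(t)|\le B|t|^{p-1}|e^{-\eta t}|$ there. Put $\eta_k=\eta+2\pi ik$ and
\[
I_k(\nu)=\int_0^{\infty e^{-i\arg\eta_k}}\frac{e^{-2\pi ikt}\phi(t)}{1-t/\nu}dt .
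\]
\textup{(a)} For all $\nu\neq0$, including the boundary values on the path,
\[
|I_k(\nu)|\le\kappa(p)\frac{B\,\Gamma(p)}{|\eta_k|^p},\qquad |I_k(\nu)+I_k(-\nu)|\le(1+\kappa(p))\frac{B\,\Gamma(p)}{|\eta_k|^p}.
\]
\textup{(b)} If $p>1$, then $\sum_{l\ge1}\phi(l)=\sum_kI_k(\infty)$. If also $-\arg\eta_{m+1}<\arg\nu<-\arg\eta_m$ and $\nu\notin\mathbb Z$, then
\[
\sum_{l\ge1}\frac{\phi(l)}{1+l/\nu}=\sum_{k\in\mathbb Z}I_k(-\nu),\qquad
\sum_{l\ge1}\frac{\phi(l)}{1-l/\nu}=\sum_{k\in\mathbb Z}I_k(\nu)+\pi\nu\phi(\nu)\frac{e^{-(2m+1)\pi i\nu}}{\sin(\pi\nu)} .
\]
\end{lemma}

\begin{proof}
(a) With $s=\eta_kt$ and $w=\eta_k\nu$, we have $I_k(\nu)=B|\eta_k|^{-p}I(w)$, where
\[
I(w)=\int_0^{+\infty}\frac{\psi(s)}{1-s/w}ds,\qquad|\psi(s)|\le|s|^{p-1}e^{-\Re s}.
\]
The function $\psi$ is analytic, and obeys this bound, in an open half-plane which contains the positive axis. By symmetry we may assume that this half-plane contains the open first quadrant. Small rotations of the path show that $I$ is bounded in $\mathbb C\setminus[0,\infty)$. By the maximum principle, it is therefore enough to estimate its boundary values for $w>0$.

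For the value from below, rotate the path through $\varphi=\arctan p^{-1/2}$. Then $|1-s/w|\ge\sin\varphi$, and
\[
|I(w-i0)|\le\frac{\Gamma(p)}{\sin\varphi\cos^p\varphi}=\sqrt{p+1}\Big(1+\frac1p\Big)^{p/2}\Gamma(p)\le\sqrt{e(p+1)}\,\Gamma(p).
\]
The two boundary values differ by $2\pi|w\psi(w)|\le2\pi p^pe^{-p}\le\sqrt{2\pi p}\,\Gamma(p)$. This proves the first inequality. The second follows because $|I(w)|\le\Gamma(p)$ when $\Re w\le0$.

(b) We prove the last identity; the other two are obtained in the same way, with no pole present. By continuity we may take $\nu$ non-real. Extend $\phi(t)/(1-t/\nu)$ by zero to $t\le0$. Its periodization is continuous, and has the Fourier coefficients $\int_0^{+\infty}e^{-2\pi ikt}\phi(t)(1-t/\nu)^{-1}dt$. Rotate the $k$th path to $\arg t=-\arg\eta_k$. If $\Im\nu<0$, the pole is crossed exactly when $k\ge m+1$, and it contributes $2\pi i\nu\phi(\nu)e^{-2\pi ik\nu}$. If $\Im\nu>0$, it is crossed exactly when $k\le m$, and it contributes the negative of this. In both cases the geometric series converges to the stated term. By (a), the Fourier series converges absolutely, so we may evaluate it at $0$.
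\end{proof}

\subsection{Case (i): $x\in\K$}
First let $0<x<1$. We have $\pi\mathbf J_{-\nu}(\nu x)=\int_0^\pi\cos(\nu(\theta+x\sin\theta))d\theta$ and $0\le\theta+x\sin\theta\le\pi$. Hence the odd function $\pi\mathbf J_{-\nu}(\nu x)/\sin(\pi\nu)$ is uniformly bounded on the circles $|\nu|=l+\frac12$, $l\in\mathbb N$. Its residue at $\nu=\pm l$ is $J_l(lx)$, so Liouville's theorem gives
\begin{equation}\label{pf}
\frac{\pi\mathbf J_{-\nu}(\nu x)}{\sin(\pi\nu)}=\frac1\nu+\frac2\nu\sum_{l\ge1}\frac{J_l(lx)}{1-(l/\nu)^2}.
\end{equation}
By \eqref{Ja} and analytic continuation, this holds for all $x\in\K$.

The functions $f_n(x)=(2n)!\,a_n(-x)$ satisfy \cite[Appendix A]{NI}
\begin{equation}\label{rec}
f_0=\frac1{1-x},\qquad(1-x^2)f_n=\Big(x\frac d{dx}\Big)^2f_{n-1}.
\end{equation}
Kapteyn's identity states that $f_0=1+2\sum_{l\ge1}J_l(lx)$ in $\K$ \cite[\S17.3]{Watson}. Bessel's equation and \eqref{rec} then give
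\begin{equation}\label{fn}
f_n(x)=2\sum_{l\ge1}l^{2n}J_l(lx),\qquad n\ge1 .
\end{equation}
Expanding the denominators in \eqref{pf} to $N$ terms, we obtain \eqref{Kap}.

Now apply Lemma \ref{lemS} with $\phi(t)=t^{2N}J_t(tx)$ and $\eta=\xi$. By \eqref{Ja}, we may take
\begin{equation}\label{pB}
(p,B)=\Big(q,\ \frac{(18/7)^{1/4}}{\sqrt{2\pi}\,|1-x^2|^{1/4}}\Big)\quad\text{or}\quad(p,B)=\Big(2N+\frac23,\ \frac56\Big).
\end{equation}
Adding the last two identities in (b), we find that the final term of \eqref{Kap} equals the right side of \eqref{Rin} minus $e^{-(2m+1)\pi i\nu}J_\nu(\nu x)/\sin(\pi\nu)$. This proves Theorem \ref{thm2}, integer $\nu$ being covered by continuity. Part (a) shows in addition that, with either choice in \eqref{pB},
\begin{equation}\label{basic}
|R_N(\nu,x)|\le\frac{B(1+\kappa(p))\Gamma(p)}{\pi|\nu|^{2N+1}}\sum_{k\in\mathbb Z}|\xi_k|^{-p}.
\end{equation}

\subsection{Case (ii): $x\notin\K$}
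We shall use the maximum principle in the following form.

\begin{lemma}\label{lemM}
Let $G$ be analytic in $\Omega\cup\{\infty\}$ and continuous on $\overline\Omega\setminus\{1\}$. Suppose that, as $x\to1$, we have $G=\OO(e^{C/|\sigma|})$ in $\overline\Omega$ and $G=\OO(1)$ for $|\omega|\le\omega_0$, where $C,\omega_0>0$. Then $|G|\le\sup_{\partial\K\setminus\{\pm1\}}|G|$ on $\overline\Omega\setminus\{1\}$.
\end{lemma}

\begin{proof}
We may assume that the supremum is finite. In the variable $1/\sigma$, the function $G$ has exponential type in the two sectors $\omega_0\le\pm\omega\le\pi$. These have opening less than $\pi$, and $G$ is bounded on their sides near infinity. By the Phragm\'en--Lindel\"of theorem, $G$ is bounded near $x=1$. For a bounded function, one boundary point may be ignored in the maximum principle.
\end{proof}

For $|\arg w|\le\frac\pi2$ and $x\in\overline\Omega\setminus\{1\}$, put
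\[
r_N(w,x)=R_N(w/\sigma,x).
\]
The function $x/\sigma$ is analytic and free of zeros in $\Omega\cup\{\infty\}$, and $\arg x-\omega$ is a continuous branch of its argument. Also, $a_n(-x)$ is rational, its only pole is $x=1$, and it is $\OO(x^{-2n-1})$ at infinity. Therefore $r_N(w,\cdot)$ is analytic in $\Omega\cup\{\infty\}$ and continuous on $\overline\Omega\setminus\{1\}$.

We next examine its growth as $x\to1$. If $\psi=\arg z$, the continuation of \eqref{def} is obtained by integrating from $0$ to $-i\psi$ and then along $t=u-i\psi$, $u\geq 0$. On the latter line, $\Re(z\sinh t)\ge|z|\sinh u$. If $|x|$ lies in a compact subset of $(0,\infty)$, then $|x|\sinh u-u\ge u^3-C$. It follows that, for such $x$ and all $\nu\neq0$,
\begin{equation}\label{crude}
\A_{-\nu}(\nu x)=\OO\big(|\nu|^{-1/3}e^{C|\nu|}\big),\qquad|\arg(\nu x)|\le2\pi .
\end{equation}
Fix $w$ with $\Re w>0$, choose $\omega_0>0$ with $|\arg w|+\omega_0<\frac\pi2$, and put $\nu=w/\sigma$. As $x\to1$ with $|\omega|\le\omega_0$, we have $\Re(\nu x)\ge c|\nu|$ and $|\nu(x-1)|\le C|\nu|^{1/3}$, with positive constants $c$ and $C$. Since $x\sinh t-t=x(\sinh t-t)+(x-1)t$,
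\[
\pi|\A_{-\nu}(\nu x)|\le\int_0^{+\infty}e^{-c|\nu|t^3/6+C|\nu|^{1/3}t}dt=\OO\big(|\sigma|^{1/3}\big).
\]
By \eqref{rec}, the pole of $f_n$ has order $3n+1$, so $T_n(w/\sigma,x)=\OO(|\sigma|^{1/3})$ as well. Thus, as $x\to1$,
\begin{equation}\label{near1}
r_N=\OO\big(e^{C/|\sigma|}\big)\ \text{ in }\overline\Omega,\qquad r_N=\OO\big(|\sigma|^{1/3}\big)\ \text{ for }|\omega|\le\omega_0 .
\end{equation}

Now let $N\ge1$, and let $x_0\neq\pm1$ lie on the upper arc of $\partial\K$. There $\omega=\pi$, so $w/\sigma=\mu e^{-\pi i}$ with $\mu=w/|\sigma(x_0)|$. As $x\to x_0$ inside $\K$, we have $\vartheta_0\to-\frac\pi2$ and $\vartheta_1\to\frac\pi2$. Hence $\mu$ eventually lies in $S_0$, and \eqref{conn} gives $R_N(\mu,x)=-\A_\mu(\mu xe^{-\pi i})-\sum_{n<N}T_n(\mu,x)$. As $T_n$ is odd in $\nu$, we conclude that
\begin{equation}\label{match}
r_N(w,x_0)=-\lim_{\K\ni x\to x_0}R_N(\mu,x).
\end{equation}
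The same holds on the lower arc, with $S_{-1}$ in place of $S_0$. On both arcs $\xi$ is imaginary and $|\xi|\le\pi$, whence
\begin{equation}\label{221}
\sum_{k\in\mathbb Z}\Big|\frac\xi{\xi_k}\Big|^p\le2\sum_{j\ge0}(2j+1)^{-5/2}<2.21\qquad\text{for }p\ge\tfrac52 .
\end{equation}

By \eqref{match}, \eqref{221} and \eqref{basic} with $p=2N+\frac23$, there is a constant $C_N$ such that
\[
|r_N(w,x)|\le C_N|\sigma|^{1/3}|w|^{-2N-1}
\]
on $\partial\K\setminus\{\pm1\}$. In view of \eqref{near1}, Lemma \ref{lemM} applies to $G=r_N^3/\sigma$. The inequality therefore holds on $\overline\Omega\setminus\{1\}$, and by continuity it extends to $\Re w=0$.

Finally, fix $x$ and let $F(w)=w^{2N}r_N(w,x)$ for $\Re w\ge0$. We have just shown that $F=\OO(1/w)$ at infinity; this is also true for $N=0$, since $R_0=T_0+R_1$. By \eqref{crude}, $F=\OO(|w|^{-1/3})$ at the origin. Cauchy's formula along the imaginary axis, applied at the points $w$ and $-w$, gives
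\[
F(w)=\frac1\pi\int_0^{+\infty}\frac{w\,(F(is)+F(-is))}{w^2+s^2}ds,\qquad\Re w>0 .
\]
The terms $T_n$ cancel from $F(is)+F(-is)$, and \eqref{conn} with $m=0$ yields
\begin{equation}\label{jump}
r_N(is,x)+r_N(-is,x)=iH^{(1)}_{it}(itx),\qquad t=s/\sigma .
\end{equation}
Substitution gives \eqref{Rout}. Since $N$ is arbitrary, \eqref{jump} also shows that the Hankel function decays faster than any power along the path. The formula for the coefficients then follows from $T_n=R_n-R_{n+1}$, and Theorem \ref{thm1} is proved.

\section{Error bounds}\label{s3}

\subsection{Case (i): $x\in\K$}
We use Wallis' inequality $\Gamma(q)\le(2N)!\,(2N+\frac14)^{-1/2}$, and the inequality $\Gamma(2N+\frac23)\le(2N)!\,(2N)^{-1/3}$, which follows from log-convexity. The sequences
\[
\frac{1+\kappa(q)}{(2N+\frac14)^{1/2}}\quad\text{and}\quad\frac{1+\kappa(2N+\frac23)}{(2N)^{1/2}}
\]
decrease, and at $N=1$ they are less than $5.37$ and $5.84$, respectively. Also $|\xi_k|\ge|\xi|$, because $|\Im\xi|\le\pi$. The two versions of \eqref{basic} therefore give
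\begin{equation}\label{087}
|R_N(\nu,x)|\le0.87\,\frac{(2N)!}{|\nu|^{2N+1}}\min\left\{\frac1{|1-x^2|^{1/4}},\,2\Big(\frac N{|\xi|}\Big)^{1/6}\right\}\sum_{k\in\mathbb Z}|\xi_k|^{-q},
\end{equation}
which implies \eqref{bound}.

\subsection{Case (ii): $x\notin\K$}
Put $h(x)=x\sqrt{1-x^{-2}}/\sigma$. This function is analytic and free of zeros in $\Omega\cup\{\infty\}$, and $h(\infty)=1$. Its modulus is $|1-x^2|^{1/2}/|\sigma|$, which is $\OO(|\sigma|^{-2/3})$ as $x\to1$. Let $\Re w>0$. Since $0.87\cdot2.21<2$, the relations \eqref{match}, \eqref{221} and \eqref{087} show that
\[
|h|^{1/2}|r_N|\le\frac{2\,(2N)!}{|w|^{2N+1}},\qquad|\sigma|^{-1/3}|r_N|\le\frac{4N^{1/6}(2N)!}{|w|^{2N+1}}
\]
on $\partial\K\setminus\{\pm1\}$. By \eqref{near1}, Lemma \ref{lemM} applies to $hr_N^2$ and to $r_N^3/\sigma$. Both inequalities thus hold on $\overline\Omega\setminus\{1\}$, and they extend to $\Re w=0$ by continuity. With $w=\nu\sigma$, they become \eqref{bound}.

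\subsection{The dominant series for $0<x<1$}
We first show that
\begin{equation}\label{ML}
\frac{\pi J_{-\nu}(\nu x)}{E(\nu)\sin(\pi\nu)}=\sum_{l\ge0}\frac{J_l(lx)}{E(l)(\nu-l)} .
\end{equation}
The left side equals $\nu^{-1}e^{-\nu(1+\xi+\log(x/2))}\,{}_0F_1(;1-\nu;-\frac14\nu^2x^2)$. It is thus meromorphic, with the same poles and residues as the right side, and the difference $Z(\nu)$ of the two sides is entire.

For $\Re\nu\le0$, formulas \eqref{F} and \eqref{L} with $t=-\nu$ show that $Z=\OO(1/\nu)$. Suppose that $\Re\nu\ge0$ and that $\nu$ is at distance at least $\frac14$ from the integers. By \eqref{pf}, the left side of \eqref{ML} is $(\pi\A_{-\nu}(\nu x)+\OO(1))/E(\nu)$, and $|E(\nu)|\ge e^{\xi\Re\nu}$ by \eqref{g}. Hence $Z=\OO(e^{C|\nu|})$ by \eqref{crude}. If also $\Re\nu\ge\frac12$, then $Z=\OO(1)$, because $t-x\sinh t\le\xi$ in \eqref{def}. The maximum principle extends these estimates to the omitted discs. By the Phragm\'en--Lindel\"of theorem in the strip $0\le\Re\nu\le\frac12$, the function $Z$ is bounded, and so $Z=0$.

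Let $\phi(t)=t^MJ_t(tx)/E(t)$. Expanding \eqref{ML}, we obtain
\[
\frac{J_{-\nu}(\nu x)}{\sin(\pi\nu)}=\frac{E(\nu)}{\pi\nu}\Bigg(\sum_{j=0}^{M-1}\frac{c_j}{\nu^j}+\frac1{\nu^M}\sum_{l\ge1}\frac{\phi(l)}{1-l/\nu}\Bigg).
\]
By \eqref{g}, \eqref{F} and \eqref{L}, Lemma \ref{lemS} applies with $p=M$, $\eta=2\xi$ and $B=(2\pi)^{-1}(1-x^2)^{-1/4}$. We take $m=0$ in part (b) and move the pole term to the left side, which then becomes $\CC_0(\nu,\nu x)$. Letting $\arg\nu\to0-$ and using \eqref{defin}, we arrive at the expansion in Theorem \ref{thm5}, with $Q_M=\nu^{-M}\sum_kI_k(\nu-i0)$. Part (a) gives \eqref{Qb}.

By \eqref{Jb} and Stirling's formula, $\phi(t)=Bt^{M-1}e^{-2\xi t}(1+\OO_x(1/t))$. Therefore $c_M=\sum_kI_k(\infty)\sim B\,\Gamma(M)(2\xi)^{-M}$, which completes the proof of Theorem \ref{thm5}.

To pass to the usual form of the expansion \cite[(6.1)]{NI}, note that $E(\nu)/(\pi\nu)=\sqrt{2/(\pi\nu)}\,e^{\nu\xi}\Gamma^*(\nu)$, where $\Gamma^*(\nu)\sim\sum\gamma_j\nu^{-j}$ is Stirling's series. For $\nu>0$, its remainder after $j\ge1$ terms is at most $\varrho_j=|\gamma_j|\nu^{-j}+|\gamma_{j+1}|\nu^{-j-1}$ in modulus \cite{Ngamma}. Multiplying the two series, we see that the usual series, truncated after $M$ terms, differs from $\Gamma^*(\nu)\big(\sum_{j<M}c_j\nu^{-j}+Q_M\big)$ by at most $\Gamma^*(\nu)|Q_M|+\sum_{j<M}c_j\nu^{-j}\varrho_{M-j}$.

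\section{Asymptotics for the late coefficients}\label{s4}

Define $\Delta=\sigma h^{1/2}$ in $\overline\Omega\setminus\{\pm1\}$, with $h^{1/2}(\infty)=1$, and $\Delta=-(1-x^2)^{1/4}\xi^{1/2}$ in $\K\setminus\{0\}$. These expressions have the same square on $\partial\K$, and both are asymptotic to $(x^2-1)/\sqrt3$ as $x\to1$. They therefore agree on both arcs. Put
\[
\TT_N=\frac{(-1)^N\sqrt2\,\Gamma(q)}{\pi^{3/2}\Delta\,\sigma^{2N}\nu^{2N+1}} .
\]
We claim that
\begin{equation}\label{late}
T_N/\TT_N=1+\OO_\delta(1/N)\qquad\text{for }x\in X_\delta .
\end{equation}
For fixed $x>1$, this is the leading term of the expansion in \cite[Section 4]{NI}.

Let $x\in\K$. By \eqref{fn} and Lemma \ref{lemS}(b),
\begin{equation}\label{Tint}
T_N=-\frac2{\pi\nu^{2N+1}}\sum_{k\in\mathbb Z}\int_0^{\infty e^{-i\vartheta_k}}t^{2N}e^{-2\pi ikt}J_t(tx)\,dt .
\end{equation}
We insert \eqref{Jb} for $k=0$ and use \eqref{Ja} for $k\ne0$. This gives, with an absolute implied constant,
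\begin{equation}\label{eps}
\frac{T_N}{\TT_N}=1+\OO(\varepsilon_N),\qquad\varepsilon_N=\frac{|\xi|}{N|1-x^2|^{3/2}}+\sum_{k\ne0}\Big|\frac\xi{\xi_k}\Big|^q .
\end{equation}
On $\K\cap X_\delta$, both $|\xi|$ and $|\xi|/|1-x^2|^{3/2}$ are bounded, and $|\Im\xi|$ is bounded away from $\pi$. Hence $\varepsilon_N=\OO_\delta(1/N)$ there. On $\partial\K$ we have $|\xi_k|\ge(2|k|-1)\pi$, so the sum in \eqref{eps} is $\OO((|\xi|/\pi)^q)=\OO(N^{-1}(\pi-|\xi|)^{-1})$. Since $\pi-|\xi|\asymp|1+x|^{3/2}$ on $\partial\K$, we obtain
\begin{equation}\label{epsb}
\varepsilon_N=\OO\big(N^{-1}|1+1/x|^{-3/2}\big)\qquad\text{on }\partial\K\setminus\{\pm1\}.
\end{equation}
In $\Omega$, the ratio $T_N/\TT_N$ is a constant multiple of $f_N\sigma^{2N+1}h^{1/2}$. It is analytic at infinity and bounded near $x=1$. Lemma \ref{lemM}, applied to $(1+1/x)^3(T_N/\TT_N-1)^2$, now proves \eqref{late}, because $|1+1/x|\ge\delta/(1+\delta)$ on $X_\delta$.

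We turn to the zeros. By \eqref{rec} and induction, the only pole $x=1$ of $f_n$ has order exactly $3n+1$, and $x^{2n+1}f_n$ has a non-zero limit at infinity. Thus $(1-x)^{3n+1}f_n$ is a polynomial of degree $n$. We have $f_1=x/(1-x)^4$. Suppose that $f_{n-1}$ has $n-1$ distinct zeros in $(-\infty,0]$, one of which is $0$. All the functions involved vanish at $-\infty$, so by Rolle's theorem each application of $x\,d/dx$ adds a zero in $(-\infty,0]$. Division by $1-x^2$ removes at most one of them. Hence $f_n$ has $n$ distinct zeros in $(-\infty,0]$, including $0$, and it has no others. None of them lies in $(-\infty,-1]$, since for $\lambda\ge1$
\[
(-1)^nf_n(-\lambda)=\int_0^{+\infty}t^{2n}e^{-\pi t}iH^{(1)}_{it}(i\lambda t)\,dt,
\]
and the integrand is non-negative \cite[Theorem 1.1 and Section 3]{NII}.

For fixed $N$, it follows that $|T_N/\TT_N|$, which is a constant multiple of $|f_N|\,|1-x^2|^{1/4}|\xi|^q$, is positive and continuous on $X_\delta$ and has positive limits at $1$ and $\infty$. Together with \eqref{late}, this gives
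\begin{equation}\label{late2}
\TT_N/T_N=1+\OO_\delta(1/N)\qquad\text{for all }N\ge1,\ x\in X_\delta .
\end{equation}

If $-1<x<0$, then $\xi_1=\overline{\xi}$, and the terms $k=0,1$ dominate in \eqref{Tint}. By \eqref{Jb},
\[
f_N(x)=\frac{2\sqrt{2/\pi}\,\Gamma(q)}{(1-x^2)^{1/4}|\xi|^q}\big(\cos(q\arg\xi)+\OO(1/N)\big),
\]
locally uniformly in $x$. As $\arg\xi$ is strictly monotonic, $f_N$ changes sign in any given subinterval once $N$ is large. The remainder $R_N$ never vanishes identically, because its two values on $S_{-1}\cap S_0$ differ by $2iJ_\nu(\nu x)$. This proves Theorem \ref{thm4}(ii).

\section{The terminant approximation and optimality}\label{s5}

\subsection{Proof of the terminant approximation}
Let $x\in\K$, and insert \eqref{Jb} into the term $k=0$ of \eqref{Rin}. Since $\xi^2=-\sigma^2$, the leading part contributes exactly $\TT_N\Pi_q(\nu\sigma)$. We estimate the error in this term by Lemma \ref{lemS}(a) with $p=q-1$, and the terms $k\ne0$ by the same lemma with $p=q$. As $\kappa(q)=\OO(\sqrt N)$, we obtain
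\[
R_N/\TT_N=\Pi_q(\nu\sigma)+\OO\big(\sqrt N\,\varepsilon_N\big)
\]
with an absolute implied constant. The function $\TT_N$ is odd in $\nu$ and $\Pi_q$ is even, so \eqref{match} transfers this estimate to $\partial\K\setminus\{\pm1\}$.

In $\Omega$, fix $w=\nu\sigma$ with $\Re w>0$. Then $R_N/\TT_N$ is a constant multiple of $h^{1/2}r_N$. By \eqref{near1}, Lemma \ref{lemM} applies to
\[
G=(1+1/x)^3\big(R_N/\TT_N-\Pi_q(w)\big)^2,
\]
and \eqref{epsb} shows that $G=\OO(1/N)$, uniformly in $w$ and $x$. Consequently $R_N/\TT_N=\Pi_q(\nu\sigma)+\OO_\delta(N^{-1/2})$ throughout $X_\delta$. Lemma \ref{lemS}(a) also gives $\Pi_q=\OO(\sqrt N)$. Multiplying by \eqref{late2}, we get the first formula in \eqref{ratio}.

\subsection{Optimality}
The size of $\Pi_q$ is found by a known argument (cf.\ \cite{NBessel}). We have $2\Pi_q(w)=\Lambda(iw)+\Lambda(-iw)$, where
\[
\Lambda(v)=\frac1{\Gamma(q)}\int_0^{+\infty}\frac{s^{q-1}e^{-s}}{1+s/v}ds=1-q\int_0^{\mp i\infty}\frac{e^{-vu}}{(1+u)^{q+1}}du,\qquad\pm\Im v>0 .
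\]
The first integral gives $|\Lambda(v)|\le1$ for $\Re v\ge0$. The second gives $|\Lambda(v)|\le1+\chi(q)$ for all $v$, where $\chi(q)=\sqrt\pi\,\Gamma(\frac q2+1)/\Gamma(\frac{q+1}2)$. Hence
\[
|\Pi_q(w)|\le1+\tfrac12\chi(q)=\tfrac12\sqrt{\pi N}+\OO(1).
\]
At least one of the points $w=\pm iq$ corresponds to an admissible $\nu$. There the half-residue gives
\[
|\Im\Pi_q(w)|=\frac{\pi q^qe^{-q}}{2\Gamma(q)}=\tfrac12\sqrt{\pi N}+\OO(1).
\]
This completes the proof of Theorem \ref{thm4}.

It remains to verify the last assertion of Theorem \ref{thm3}. For fixed $x\notin[-1,0]$, we deduce from \eqref{ratio} and \eqref{late} that
\begin{equation}\label{sup}
\sup_\nu\big|\nu^{2N+1}R_N(\nu,x)\big|\sim\frac{(2N)!}{2\pi|1-x^2|^{1/4}|\xi|^q}\qquad\text{as }N\to\infty .
\end{equation}
For $-1<x<0$, one of the two values of $R_N$ at $\nu=q/\xi$ has modulus at least $|J_\nu(\nu x)|$. By \eqref{Jb} and Stirling's formula, the right side of \eqref{sup} is then an asymptotic lower bound for the left side. For $x=-1$, the right side of \eqref{jump} equals $e^{-\pi u}iH^{(1)}_{iu}(iu)$ with $u=s/\pi$, and $|H^{(1)}_{iu}(iu)|\asymp u^{-1/3}$ as $u\to+\infty$ \cite[Section 1]{NI}. Taking $s=2N$, we see that the supremum is at least a constant times $(2N)!\,N^{1/6}\pi^{-2N}$. In each of the three cases, this is the order of the bound \eqref{bound}.

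\section{Discussion}\label{s6}

In \eqref{Rout} only the singulants $\pm\xi$ occur, whereas \eqref{Rin} involves all the $\pm\xi_k$. As $x$ approaches $\partial\K$ from within, one sector $S_m$ opens out to a half-plane and all the others close up. In the language of Howls, Langman and Olde Daalhuis \cite{HLO}, the curve that bounds the convergence of Kapteyn series is thus a higher-order Stokes line of the expansion.

Our results have three limitations. By \eqref{sup}, for $x\notin[-1,0]$ the explicit bound \eqref{bound} exceeds the best possible one asymptotically by the factor $2\pi$ inside $\K$ and $4\pi$ outside. The estimate \eqref{ratio} has the sharp leading constant, but we have not computed its implied constants. Finally, although all the bounds remain true as $x\to1$, the series is a useful approximation only when $|\nu\sigma|$ is large. Closer to the turning point, one needs expansions in Scorer functions such as those of \cite{Dunster}.

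\appendix
\section{}\label{app}

Here we prove Lemma \ref{lemJ}. We use the factorization of $J_t(tx)$ which underlies the expansions of Carlini and Meissel \cite[\S8.11]{Watson}. The first recurrence below is a rescaled form of Kishore's recurrence for the Rayleigh sums \cite{Kishore}; see \cite{GM} for its derivation from a Riccati equation. Throughout, $\Re t\ge0$ and $t\ne0$.

Let $g(t)=t^te^{-t}/\Gamma(t+1)$. For real $r$ we have $|g(ir)|^2=(1-e^{-2\pi|r|})/(2\pi|r|)$. Stirling's formula and the maximum principle give
\begin{equation}\label{g}
|g(t)|\le\min\big\{1,|2\pi t|^{-1/2}\big\},\qquad(2\pi t)^{1/2}g(t)=1+\OO(1/|t|).
\end{equation}

Put $y=x^2$, $D=y\,d/dy$, $\epsilon=1/t$ and $\Phi={}_0F_1(;t+1;-\frac14t^2y)$. Since $D(D+t)\Phi=-\frac14t^2y\Phi$, the power series $s=-\epsilon D\Phi/\Phi=\sum_{n\ge1}s_n(\epsilon)y^n$ satisfies $s+\epsilon Ds=\frac y4+s^2$. The solution for $\epsilon=0$ is $s^0=\frac12(1-\sqrt{1-y})$. The series $v=(s^0-s)/\epsilon=\sum_{n\ge1}v_n(\epsilon)y^n$ then satisfies $v+\epsilon Dv=Ds^0+(s^0+s)v$. Comparing coefficients, we find
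\[
(1+n\epsilon)s_n=\tfrac14\delta_{n1}+\sum_{j=1}^{n-1}s_js_{n-j},\qquad(1+n\epsilon)v_n=ns_n(0)+\sum_{j=1}^{n-1}\big(s_j(0)+s_j\big)v_{n-j}.
\]
Thus $s_n$ and $v_n$ are polynomials with non-negative coefficients in the quantities $(1+j\epsilon)^{-1}$. These quantities have modulus at most $1$, so
\[
|s_n(\epsilon)|\le s_n(0),\qquad|v_n(\epsilon)|\le v_n(0),\qquad|v_n'(\epsilon)|\le-v_n'(0).
\]
At $\epsilon=0$, the equation for $v$ and its derivative with respect to $\epsilon$ give
\[
v=\frac y{4(1-y)},\qquad-\frac{\partial v}{\partial\epsilon}=\frac{Dv+v^2}{\sqrt{1-y}}=\frac{4y+y^2}{16(1-y)^{5/2}} .
\]
In particular, $v_n(0)=\frac14$, and all our series converge for $|y|<1$. Since $\int_0^ys^0\,dy/y=1+\xi+\log(x/2)$, integration of $D\log\Phi=-ts^0+v$ yields, for $0<|x|<1$,
\begin{equation}\label{F}
\Phi=e^{-t(1+\xi+\log(x/2))+L},\qquad J_t(tx)=g(t)e^{-t\xi+L},\qquad L=\sum_{n\ge1}\frac{v_n(\epsilon)}nx^{2n}.
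\end{equation}
The bounds for the coefficients imply that
\begin{equation}\label{L}
|e^L|\le(1-|x|^2)^{-1/4},\qquad\Big|\frac{\partial L}{\partial\epsilon}\Big|\le\frac5{24}(1-|x|^2)^{-3/2}.
\end{equation}
Integrating along the segment from $0$ to $\epsilon$, we get
\begin{equation}\label{L2}
\big|e^L-(1-x^2)^{-1/4}\big|\le\frac5{24|t|}(1-|x|^2)^{-7/4}.
\end{equation}

Next we show that
\begin{equation}\label{stolz}
|1-x^2|\le\tfrac{18}7\big(1-|x|^2\big)\qquad\text{for }x\in\K .
\end{equation}
By subharmonicity, it suffices to consider $x\in\partial\K\setminus\{\pm1\}$. Let $P=\sqrt{1-x^2}$ and $u=2\Re P$. The condition $\Re\xi=0$ means that $|1+P|=e^u|1-P|$. Together with $|1+P|^2-|1-P|^2=2u$, this gives
\[
|x|^2=\frac u{\sinh u},\qquad|1-x^2|=u\coth u-1 .
\]
The inequality $|P|\ge\frac u2$ now reads $(\coth\frac u2-\frac u2)(\frac u2-\tanh\frac u2)\ge0$, which forces $u<2.4$. The quotient
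\[
\frac{|1-x^2|}{1-|x|^2}=\frac{u\cosh u-\sinh u}{\sinh u-u}
\]
increases with $u$, because the ratios of the Maclaurin coefficients increase. Its value at $u=2.4$ is $2.566\ldots<\frac{18}7$. This proves \eqref{stolz}. The first bound in \eqref{Ja}, and also \eqref{Jb}, follow from \eqref{g}--\eqref{stolz}.

For the second bound in \eqref{Ja}, note that $s_1(0)=\frac14$ and $s_{n+1}(0)/s_n(0)=\frac{2n-1}{2n+2}\le(\frac n{n+1})^{3/2}$. Hence $|v_n|\le2|t|s_n(0)\le\frac12|t|n^{-3/2}$. With $a=\max\{1,|2t|^{2/3}\}$, comparison with an integral gives
\[
|L|\le\frac14\sum_{n\ge1}\frac1n\min\Big\{1,\Big(\frac an\Big)^{3/2}\Big\}\le\frac5{12}+\frac14\log a .
\]
By \eqref{g}, $a^{1/4}|g(t)|\le|2\pi t|^{-1/3}$. Since $e^{5/12}(2\pi)^{-1/3}<\frac56$, the proof is complete.

\end{document}
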